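\documentclass[12pt,reqno]{amsart}

\usepackage{a4wide}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{tikz-cd}
\usepackage[unicode,final]{hyperref}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ntn}[thm]{Notation}
\theoremstyle{remark}
\newtheorem{rec}[thm]{Recall}
\newtheorem{rmk}[thm]{Remark}
\setenumerate{label=(\roman*),leftmargin=*,labelindent=\parindent}

\newcommand{\eK}{\mathcal{K}}
\newcommand{\eL}{\mathcal{L}}
\newcommand{\eJ}{\mathcal{J}}
\newcommand{\eP}{\mathcal{P}}
\newcommand{\eS}{\mathcal{S}}
\newcommand{\eX}{\mathcal{X}}
\newcommand{\eY}{\mathcal{Y}}
\newcommand{\qK}{\mathsf{K}}
\newcommand{\qQ}{\mathsf{Q}}
\newcommand{\qS}{\mathsf{S}}
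\newcommand{\qX}{\mathsf{X}}
\newcommand{\qY}{\mathsf{Y}}
\newcommand{\Fun}{\mathsf{Fun}}
\newcommand{\Nat}{\mathsf{Nat}}
\newcommand{\eNat}{\mathcal{N}\mathit{at}}
\newcommand{\coCart}{\mathsf{coCart}}
\newcommand{\qCat}{\mathcal{QC}\mathit{at}}
\newcommand{\two}{\mathbf{2}}
\newcommand{\DDelta}{\boldsymbol{\Delta}}
\newcommand{\op}{^{\mathrm{op}}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\tfib}{\twoheadrightarrow}
\newcommand{\To}{\Rightarrow}
\newcommand{\comma}{\mathbin{\downarrow}}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Tot}{Tot}

\title[Comprehension and a universal property]{Comprehension and the universal property of an $\infty$-cosmos}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The comprehension construction of Riehl and Verity associates to a cocartesian
fibration $p\colon E\tfib B$ in an $\infty$-cosmos $\eK$ a functor $c_{p,A}$ from
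$\Fun(A,B)$ to the cocartesian fibrations over $A$. We prove that, in every
$\infty$-cosmos, the assignment $p\mapsto c_{p,-}$ is an equivalence of
$(\infty,2)$-categories from the cocartesian fibrations over $B$ to \emph{all}
families of functors $\Fun(A,B)\to\eK_{/A}$ that are natural in $A$. The proof
rests on a universal property: an $\infty$-cosmos is obtained from its underlying
ordinary category by freely making each diagonal $B\to B^\two$ left adjoint to the
domain projection. In particular, every strict 2-functor between homotopy
2-categories of $\infty$-cosmoi lifts to an $(\infty,2)$-functor. Finally, we show
that one cannot go further and ask for a single fibration that classifies all of
the small ones: this fails for $(\infty,n)$-categories for every $n\geq2$, and for
fibred quasi-categories.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

An \emph{$\infty$-cosmos}, in the sense of Riehl and Verity \cite{RV-IV,RV-book},
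is a category enriched in quasi-categories with enough limits for its objects to
behave like $\infty$-categories. Quasi-categories form an $\infty$-cosmos, as do
several models of $(\infty,n)$-categories and the fibred versions of all of these.
Much of the theory of an $\infty$-cosmos $\eK$ takes place in its strict
\emph{homotopy 2-category} $h\eK$. Building homotopy coherent diagrams appears to
be an exception, and the tool provided for that purpose in \cite{RV} is the
\emph{comprehension construction}. The main theorem of that paper produces, for
each cocartesian fibration $p\colon E\tfib B$ and each object $A$, a functor
\[
  c_{p,A}\colon\Fun(A,B)\longrightarrow\coCart(\qK)_{/A}
\]
which acts on vertices by pulling back $p$ and on edges by cocartesian transport.

Comprehension is modelled on Lurie's unstraightening \cite[3.2.0.1]{HTT}, but it is
not asserted to be an equivalence, and for fixed $p$ and $A$ it seldom is one. We
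show that it becomes an equivalence, with no hypothesis on $\eK$, when $p$ is
regarded as the variable and all objects $A$ are considered together. Let $\eK_0$
be the ordinary category of 0-arrows of $\eK$. The quasi-categories $\Fun(A,B)$
form a presheaf on $\eK_0$ under composition, and the slices $\eK_{/A}$ of
isofibrations over $A$ form a presheaf under pullback. We call a homotopy coherent
natural transformation from the first to the second a \emph{natural family}.

{\renewcommand{\thethm}{\ref{thm:main}}
\begin{thm}
For every object $B$ of every $\infty$-cosmos $\eK$, evaluation at $\id_B$ defines
an equivalence of $(\infty,2)$-categories
\[
  \eNat\bigl(\Fun(-,B),\eK_{/-}\bigr)\xrightarrow{\ \simeq\ }\coCart(\eK)_{/B}.
\]
Its inverse carries $p$ to a natural family whose components are the comprehension
functors $c_{p,A}$.
\end{thm}\addtocounter{thm}{-1}}

Cocartesian fibrations play no part in the definition of the left-hand side. The
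theorem therefore contains a converse to the comprehension construction: an
isofibration admits a natural family of comprehension functors \emph{only if} it is
cocartesian. It also says that naturality alone determines these functors, up to a
contractible space of choices.

The reason is a property of $\infty$-cosmoi that has nothing to do with fibrations.
For each object $B$, the diagonal $i\colon B\to B^\two$ is left adjoint in $h\eK$
to the domain projection $p_0$, and the unit is the equation $p_0i=\id$. We call a
functor from $\eK_0$ to an $(\infty,2)$-category \emph{directed} if it carries each
of these equations to the unit of an adjunction.

{\renewcommand{\thethm}{\ref{thm:universal}}
\begin{thm}
Let $\eK$ be a category enriched in quasi-categories that has cotensors with the
simplices $\Delta^n$, for instance an $\infty$-cosmos. For every
$(\infty,2)$-category $\eL$, restriction
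\[
  [\eK,\eL]\longrightarrow[\eK_0,\eL]
\]
is fully faithful, and its essential image consists of the directed functors.
\end{thm}\addtocounter{thm}{-1}}

This is a comprehension theorem for arbitrary indexed $\infty$-categories. If
$\Phi$ is any directed presheaf, then each $x\in\Phi(B)$ has an essentially unique
natural family of comprehension functors $\Fun(A,B)\to\Phi(A)$, and the only thing
to be verified is one adjunction for each object of $\eK$. It also shows that
homotopy coherent diagrams are not an exception after all: every strict 2-functor
$h\eK\to h\eL$ lifts, and an $\infty$-cosmos is determined by its strict homotopy
2-category (Corollary \ref{cor:homotopy-2-cat}).

The strongest statement one could hope for is the literal analogue of Lurie's
theorem: that every $\infty$-cosmos contains, perhaps in a larger universe, a
fibration $u$ for which each $c_{u,A}$ is an equivalence onto the small cocartesian
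fibrations over $A$. This holds for quasi-categories (Corollary \ref{cor:lurie}).
It is false in general, already for the examples that motivate \cite{RV}.

{\renewcommand{\thethm}{\ref{thm:no-classifier}}
\begin{thm}
Let $\eK$ be the $\infty$-cosmos of $\theta_n$-spaces for some $n\geq2$, or the
slice $\qCat_{/\qS}$ over a quasi-category that is not a Kan complex. There is no
cocartesian fibration $u$ in $\eK$ whose comprehension functors are all fully
faithful and have in their essential images every cocartesian fibration between
finite objects.
\end{thm}\addtocounter{thm}{-1}}

Straightening equivalences with a classifying object are known for categories
internal to an $\infty$-topos \cite{Martini}, in synthetic settings \cite{SW}, and
in the $(\infty,2)$-topoi of Abell\'an and Martini \cite{AM}. We do not attempt to
characterise the $\infty$-cosmoi that have such an object. Abell\'an and Martini
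also show that $A\mapsto\coCart(\eK)_{/A}$ is an $(\infty,2)$-functor whenever
$\eK$ has comma objects. By the Yoneda lemma, this identifies cocartesian
fibrations with the $(\infty,2)$-natural transformations into that functor. What
Theorem \ref{thm:main} adds is that one may use the whole slice as the target and
demand naturality only for 0-arrows. The 2-categorical idea behind the first of
these points goes back to Street \cite{Street} and Kock \cite{Kock}: fibrations are
algebras whose structure maps are adjoint to units. Abell\'an and Blom \cite{AB}
have developed the homotopy coherent theory of such algebras. We use the classical
argument, in \S\ref{ssec:families}, but not the coherent theory.

Theorem \ref{thm:universal} is a directed counterpart of the description of
function complexes by localisation due to Dwyer and Kan \cite{DK}. The closest
result we know is Abell\'an's recent theorem \cite{Abellan}, conjectured in
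\cite{DKSS}, that the simplex 2-category is obtained from $\Delta$ by imposing two
families of adjunctions between faces and degeneracies. His theorem implies the
case of our Proposition \ref{prop:tot} in which all of those adjunctions are
present. Our proof is an independent lifting argument. Conversely, we show in
Proposition \ref{prop:simplex} that Theorem \ref{thm:universal} implies his
theorem, with only one of the two families assumed.

In \S\ref{sec:background}, we collect the facts that we need about cocartesian
fibrations, $(\infty,2)$-categories and relatively initial objects. In
\S\ref{sec:universal}, we prove a Yoneda lemma for directed presheaves and deduce
the universal property. In \S\ref{sec:comprehension}, we apply this to cocartesian
fibrations and prove Theorem \ref{thm:main}. Classifying fibrations are the subject
of \S\ref{sec:classifying}.

\subsection{Notational conventions}

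We follow the notation of \cite{RV}. Calligraphic letters denote
$(\infty,2)$-categories and sans serif letters denote quasi-categories. In
particular, $\qK_{/A}$ and $\coCart(\qK)_{/A}$ are the homotopy coherent nerves of
the Kan complex enriched cores of $\eK_{/A}$ and $\coCart(\eK)_{/A}$. We write
$\Fun(A,B)$ for the function complexes of $\eK$, whose $n$-simplices are called
\emph{$n$-arrows}, and $\Map$ for the mapping spaces of a quasi-category. Limits of
mapping spaces are homotopy limits. The superscript ``op'' reverses 1-cells only.
When we form presheaves on $\eK$, we pass to a universe in which $\eK$ is small,
and $\qCat$ then denotes the $(\infty,2)$-category of quasi-categories in that
universe.

\section{\texorpdfstring{$\infty$}{Infinity}-cosmoi and their presheaves}\label{sec:background}

In \S\ref{ssec:fibrations} we review cocartesian fibrations, and in
\S\ref{ssec:two-cats} we list the general facts about $(\infty,2)$-categories on
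which we rely. In \S\ref{ssec:initial} we record the properties of relatively
initial objects that drive the lifting argument of the next section.

\subsection{Cocartesian fibrations}\label{ssec:fibrations}

We refer to \cite[\S2.1]{RV} for the axioms of an $\infty$-cosmos. They provide
simplicial cotensors, products, and pullbacks of \emph{isofibrations} $E\tfib B$,
and they ensure that $\Fun(X,-)$ preserves isofibrations.

\begin{ntn}[arrows]\label{ntn:arrows}
Write $B^\two=B^{\Delta^1}$, with diagonal $i$ and projections $p_0,p_1$. The map
$\min\colon\Delta^1\times\Delta^1\to\Delta^1$ defines a 1-arrow $ip_0\To\id$ that
becomes degenerate when composed with $i$ or with $p_0$. It is therefore the counit
of an adjunction $i\dashv p_0$ in $h\eK$ whose unit is an identity.

For an isofibration $p\colon E\tfib B$, let $T=p\comma B=p_0^*E$. Its generalised
elements are pairs $(e,\alpha\colon pe\to b)$. It has projections $\pi\colon T\to
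E$ and $\bar p\colon T\tfib B^\two$, and $\pi$ has the section $\iota e=(e,\id)$.
The counit above lifts to a 1-arrow $\epsilon\colon\iota\pi\To\id_T$ with
$\pi\epsilon$ and $\epsilon\iota$ degenerate, so that $\iota\dashv\pi$. We regard
$T$ as an object over $B$ by means of $p_1\bar p$.
\end{ntn}

\begin{rec}[cocartesian fibrations, {\cite[\S3]{RV}}]\label{rec:cocart}
An isofibration $p$ is a \emph{cocartesian fibration} if $\iota\colon E\to T$ has a
left adjoint in $h(\eK_{/B})$, or equivalently if the canonical map $E^\two\to T$
has a left adjoint right inverse. In that case each $\Fun(X,p)$ is a cocartesian
fibration of quasi-categories. An edge $e\to e'$ of $\Fun(X,E)$ is
\emph{$p$-cocartesian} just when
\[
  \Map(e',z)\longrightarrow\Map(e,z)\times_{\Map(pe,pz)}\Map(pe',pz)
\]
is an equivalence for all $z$ \cite[2.4.4.3]{HTT}. These 1-arrows are stable under
restriction along 0-arrows, under composition and under right cancellation, and
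those over invertible 1-arrows are invertible. A pullback of $p$ is a cocartesian
fibration, and the projection to $E$ preserves and reflects cocartesian 1-arrows. A
functor is \emph{cartesian} if it preserves cocartesian 1-arrows. The cocartesian
fibrations and cartesian functors over $B$ form a locally full subcategory
$\coCart(\eK)_{/B}\subset\eK_{/B}$, closed under equivalences, whose function
complexes we denote by $\Fun^c_B\subset\Fun_B$.
\end{rec}

\begin{lem}[the generic lift]\label{lem:generic}
Suppose that $\tau\dashv\iota$ in $h(\eK_{/B})$. Then $\tau\epsilon$ is
$p$-cocartesian. A functor $g$ over $B$ from $E$ to another cocartesian fibration
is cartesian if and only if $g\tau\epsilon$ is cocartesian.
\end{lem}

\begin{proof}
For $(e,\alpha)\in\Fun(X,T)$ and $z\in\Fun(X,E)$, the fibred adjunction gives
equivalences
\[
  \Map(\tau(e,\alpha),z)\simeq\Map((e,\alpha),\iota z)\simeq
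  \Map(e,z)\times_{\Map(pe,pz)}\Map(b,pz)
\]
over $\Map(b,pz)$, naturally in $(e,\alpha)$. Taking $\alpha=\id$ shows that
$\tau\iota e\cong e$ over $pe$, and restriction along $\tau\epsilon(e,\alpha)$ is
then the first projection. So $\tau\epsilon(e,\alpha)$ is a cocartesian lift of
$\alpha$ at $e$. Every cocartesian 1-arrow is isomorphic to one of these, by the
uniqueness of cocartesian lifts, and the second assertion follows.
\end{proof}

\begin{ntn}[slices as presheaves]\label{ntn:slices}
To make pullback strictly functorial, we take an object of $\eK_{/A}$ to be an
isofibration $E\tfib A$ together with a chosen pullback $E_f$ along every $f\colon
A'\to A$, where $E_{\id}=E$. We put $(f^*E)_g=E_{fg}$. The function complexes are
unchanged, so this is equivalent to the usual slice. For a product projection
$X\times A\tfib A$ we choose the pullbacks $X\times A'$. In this way $\eK_{/-}$ and
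$\coCart(\eK)_{/-}$ are strict presheaves on $\eK_0$.
\end{ntn}

\subsection{Presheaves on an \texorpdfstring{$(\infty,2)$}{(infinity,2)}-category}\label{ssec:two-cats}

\begin{rec}[$(\infty,2)$-categories]\label{rec:two-cats}
Categories enriched in quasi-categories present $(\infty,2)$-categories
\cite{Haugseng}, and the latter form a cartesian closed $(\infty,1)$-category
\cite{Rezk}. We write $[\eX,\eY]$ for the internal hom and $\Nat(F,G)$ for the
function complexes of $[\eX\op,\qCat]$. An adjunction in an $(\infty,2)$-category
is an adjunction in its homotopy 2-category. We use three further facts.
\begin{enumerate}
\item The Yoneda embedding $y\colon\eX\to[\eX\op,\qCat]$ is fully faithful, and
  evaluation at the identity is an equivalence $\Nat(yB,G)\simeq G(B)$, natural in
  $B$ and $G$ \cite{Hinich}.
\item Given $F\colon\eX\to\eY$ and $G\colon\eY\to\eX$, a natural transformation
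  $\id\To GF$ is the unit of an adjunction if and only if the induced functors
  $\eY(Fx,z)\to\eX(x,Gz)$ are equivalences. See \cite[5.2.2.8]{HTT} for
  quasi-categories and \cite[\S A.2]{BB} in general.
\item If $C$ is an ordinary category, then $[C\op,\qCat]$ is presented by the
  injective Joyal model structure on simplicial presheaves
  \cite[7.9.8]{Cisinski}. So each presheaf is equivalent to a strict, injectively
  fibrant one $\Phi$. Since tensors are pointwise, $\Nat(W,\Phi)$ is then the
  simplicial set of strict natural transformations, for any simplicial presheaf
  $W$.
\end{enumerate}
If $\Psi$ is a presheaf of $(\infty,2)$-categories on $C$, we write $\eNat(W,\Psi)$
for the end of the $[W(A),\Psi(A)]$. A functor $\eJ\to\eNat(W,\Psi)$ is thus a
natural transformation $\eJ\times W\to\Psi$.
\end{rec}

\subsection{Relatively initial objects}\label{ssec:initial}

\begin{defn}
Let $q\colon\qX\to\qY$ be a functor of quasi-categories. An object $x$ is
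\emph{$q$-initial} if $\Map(x,z)\to\Map(qx,qz)$ is an equivalence for every $z$.
\end{defn}

\begin{lem}\label{lem:initial}\leavevmode
\begin{enumerate}
\item\label{itm:compose} If $qx$ is $r$-initial, then $x$ is $q$-initial if and
  only if it is $rq$-initial.
\item\label{itm:limit} If $q$ is the homotopy limit of a diagram of functors
  $q_\alpha$ and each component $x_\alpha$ of $x$ is $q_\alpha$-initial, then $x$
  is $q$-initial.
\item\label{itm:retract} If $q$ is a homotopy pullback or a retract of $q'$ and the
  image of $x$ is $q'$-initial, then $x$ is $q$-initial.
\item\label{itm:lift} If $q$ is an isofibration and $k\geq1$, then a lifting
  problem of $\partial\Delta^k\subset\Delta^k$ against $q$ has a solution whenever
  it carries the vertex $0$ to a $q$-initial object.
\end{enumerate}
\end{lem}

\begin{proof}
Equivalences of spaces satisfy two-out-of-three and are closed under limits,
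pullbacks and retracts, and the mapping spaces of a limit are the limits of the
mapping spaces. This proves (i)--(iii). For (iv), the map
$\qX_{x/}\to\qX\times_\qY\qY_{qx/}$ is a left fibration \cite[2.1.2.1]{HTT}. If $x$
is $q$-initial, then it is an equivalence on the fibres over each object of $\qX$,
so it has contractible fibres and is a trivial fibration \cite[2.1.3.4]{HTT}. The
given problem transposes to a lifting problem of
$\partial\Delta^{k-1}\subset\Delta^{k-1}$ against this map.
\end{proof}

\section{The universal property of an \texorpdfstring{$\infty$}{infinity}-cosmos}\label{sec:universal}

The combinatorial work of this paper is done in \S\ref{ssec:yoneda}, where we show
that the Yoneda lemma survives restriction from $\eK$ to $\eK_0$. The universal
property follows formally in \S\ref{ssec:extend}, and we draw two consequences in
\S\ref{ssec:consequences}.

\subsection{A Yoneda lemma for directed presheaves}\label{ssec:yoneda}

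For a cosimplicial quasi-category $\qX^\bullet$, let $v^n\colon\qX^0\to\qX^n$ be
induced by the vertex $0$ of $[n]$, and let $d^n\colon\qX^n\to\qX^0$ be induced by
$[n]\to[0]$. Let $\Tot\qX^\bullet$ be the simplicial set whose $m$-simplices are
the maps $\Delta^m\times\Delta^\bullet\to\qX^\bullet$.

\begin{prop}[totalisation]\label{prop:tot}
Suppose that $\qX^\bullet$ is Reedy fibrant for the Joyal model structure and that
$v^nx$ is $d^n$-initial for all $n$ and all $x\in\qX^0$. Then
$\Tot\qX^\bullet\to\qX^0$ is a trivial fibration.
\end{prop}

\begin{proof}
Let $n\geq1$, and consider the matching map $\mu\colon\qX^n\tfib M^n$. We first
show that $v^nx$ is $\mu$-initial. The object $M^n$ is the limit of the $\qX^k$
over the surjections $[n]\to[k]$ with $k<n$, and this is a homotopy limit by Reedy
fibrancy. The indexing category has the terminal object $[n]\to[0]$, so the
projection $r\colon M^n\to\qX^0$ is the homotopy limit of the functors $d^k$.
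Surjections preserve $0$, so the components of $\mu v^nx$ are the objects $v^kx$.
By Lemma \ref{lem:initial}\ref{itm:limit}, $\mu v^nx$ is $r$-initial. Since
$r\mu=d^n$, the claim follows from Lemma \ref{lem:initial}\ref{itm:compose}.

Now suppose given $f\colon\partial\Delta^m\times\Delta^\bullet\to\qX^\bullet$ and
an extension $g^0\colon\Delta^m\to\qX^0$ of $f^0$. We extend these to
$g\colon\Delta^m\times\Delta^\bullet\to\qX^\bullet$ by induction on the
cosimplicial degree. The $n$th latching object of $\Delta^\bullet$ is
$\partial\Delta^n$, so the inductive step for $n\geq1$ is a lifting problem
\[
\begin{tikzcd}
  \partial\Delta^m\times\Delta^n\cup\Delta^m\times\partial\Delta^n
    \arrow[r]\arrow[d,hook] & \qX^n\arrow[d,two heads,"\mu"]\\
  \Delta^m\times\Delta^n\arrow[r]\arrow[ur,dashed,"g^n"'] & M^n.
\end{tikzcd}
\]
The vertex $(0,0)$ lies in $\Delta^m\times\partial\Delta^n$ and is sent to the
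$\mu$-initial object $v^ng^0(0)$. A non-degenerate simplex outside the domain of
the left-hand map surjects onto both factors. It therefore begins at $(0,0)$ and
has dimension at least $n\geq1$. Attaching these simplices in order of dimension,
we solve the problem by Lemma \ref{lem:initial}\ref{itm:lift}.
\end{proof}

\begin{defn}[directed functors]\label{defn:directed}
Let $\eK$ be enriched in quasi-categories. A \emph{coreflection} in $\eK$ is a pair
of 0-arrows $(l,r)$ for which the equation $\id=rl$ holds and is the unit of an
adjunction $l\dashv r$ in $h\eK$. A functor $F\colon\eK_0\to\eL$ to an
$(\infty,2)$-category \emph{preserves} $(l,r)$ if the induced isomorphism $\id\cong
Fr\circ Fl$ is the unit of an adjunction. If $\eK$ has cotensors with $\Delta^1$,
then $F$ is \emph{directed} if it preserves $(i,p_0)$ for every object $B$.

We apply these terms to a presheaf $\Phi\colon\eK_0\op\to\eL$ by regarding it as a
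functor $\eK_0\to\eL\op$, so that the required adjunction is $r^*\dashv l^*$. When
$\eL=\qCat$, this says that every object of the form $r^*x$ is $l^*$-initial.
\end{defn}

\begin{prop}[the Yoneda lemma]\label{prop:yoneda}
Let $\eK$ be enriched in quasi-categories and have cotensors with simplices, and
let $\Phi\colon\eK_0\op\to\qCat$ be directed. Then for every $B$, evaluation at
$\id_B$ is an equivalence
\[
  \ev\colon\Nat\bigl(\Fun(-,B),\Phi\bigr)\longrightarrow\Phi(B).
\]
\end{prop}

\begin{proof}
We may assume that $\Phi$ is strict and injectively fibrant. Put
$\qX^n=\Phi(B^{\Delta^n})$. Since $\Fun(A,B)_n\cong\eK_0(A,B^{\Delta^n})$, we have
\[
  \Fun(-,B)\cong\int^{[n]}\Delta^n\times\eK_0(-,B^{\Delta^n}),
\]
so $\ev$ is isomorphic to $\Tot\qX^\bullet\to\qX^0$. The $n$th matching map of
$\qX^\bullet$ is the image under $\Nat(-,\Phi)$ of the inclusion of the degenerate
$n$-arrows in $\eK_0(-,B^{\Delta^n})$. This inclusion is an injective cofibration,
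so $\qX^\bullet$ is Reedy fibrant.

It remains to check the other hypothesis of Proposition \ref{prop:tot}. Consider
first the cube $\square^n=(\Delta^1)^n$. We claim that for $x\in\Phi(B)$, its
restriction along evaluation at the initial vertex $B^{\square^n}\to B$ is initial
relative to the functor $\Phi(B^{\square^n})\to\Phi(B)$ induced by the diagonal.
This follows by induction from Lemma \ref{lem:initial}\ref{itm:compose}, since
$B^{\square^n}\cong(B^{\square^{n-1}})^\two$ and $\Phi$ is directed. Now $\Delta^n$
is a retract of $\square^n$, by the maps
\[
  k\mapsto(\underbrace{1,\dots,1}_{k},0,\dots,0)
  \qquad\text{and}\qquad
  (a_1,\dots,a_n)\mapsto a_1+\dots+a_n,
\]
and both preserve the initial vertex. So $v^nx$ is $d^n$-initial by Lemma
\ref{lem:initial}\ref{itm:retract}.
\end{proof}

\subsection{Extending directed functors}\label{ssec:extend}

Write $j\colon\eK_0\to\eK$ for the inclusion.

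\begin{lem}\label{lem:formal}
Let $\eK$ be enriched in quasi-categories and let $\eS$ be a class of coreflections
in $\eK$. Suppose that $\ev\colon\Nat(\Fun(-,B),\Phi)\to\Phi(B)$ is an equivalence
for every $B$ and every $\Phi\colon\eK_0\op\to\qCat$ that preserves $\eS$. Then for
every $(\infty,2)$-category $\eL$, the functor $j^*\colon[\eK,\eL]\to[\eK_0,\eL]$
is fully faithful, and its essential image consists of the functors that preserve
$\eS$.
\end{lem}

\begin{proof}
Functors of $(\infty,2)$-categories preserve adjunctions, so every restricted
functor preserves $\eS$.

We first treat presheaves. Let $\mathcal A\subset[\eK_0\op,\qCat]$ be the full
subcategory of those that preserve $\eS$, and define
\[
  R\colon\mathcal A\to[\eK\op,\qCat],\qquad R\Phi(B)=\Nat(j^*yB,\Phi).
\]
Here $j^*yB$ is the presheaf $\Fun(-,B)$ on $\eK_0$. Restriction along
$\eK_0(-,B)\to\Fun(-,B)$ defines a natural transformation $j^*R\To\id$. Its
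components are the maps $\ev$, so it is invertible. The action of $j^*$ on function
complexes defines a natural transformation $\id\To Rj^*$ with components
\[
  G(B)\simeq\Nat(yB,G)\longrightarrow\Nat(j^*yB,j^*G).
\]
Each of these is a section of the equivalence $\ev$, so this transformation is
invertible too. Hence $j^*\colon[\eK\op,\qCat]\to\mathcal A$ is an equivalence.

For general $\eL$, the Yoneda embedding $\eL\to[\eL,\qCat]\op$ gives a commutative
square
\[
\begin{tikzcd}
  {[\eK,\eL]}\arrow[r]\arrow[d,"j^*"'] &
    {[\eL,[\eK\op,\qCat]]\op}\arrow[d]\\
  {[\eK_0,\eL]}\arrow[r] & {[\eL,[\eK_0\op,\qCat]]\op}
\end{tikzcd}
\]
whose horizontal functors send $F$ to $X\mapsto\eL(F-,X)$ and are fully faithful.
The right-hand functor is fully faithful with essential image $[\eL,\mathcal
A]\op$, by the first step. So $j^*$ is fully faithful. If $F\colon\eK_0\to\eL$
preserves $\eS$, then so does each presheaf $\eL(F-,X)$. Hence $F$ extends to a
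functor $\eK\to[\eL,\qCat]\op$. This extension lands in $\eL$, because $j$ is the
identity on objects.
\end{proof}

Combining this with Proposition \ref{prop:yoneda}, we obtain:

\begin{thm}[the universal property]\label{thm:universal}
Let $\eK$ be a category enriched in quasi-categories that has cotensors with
simplices. For every $(\infty,2)$-category $\eL$, restriction
$[\eK,\eL]\to[\eK_0,\eL]$ is fully faithful, and its essential image consists of
the directed functors. \qed
\end{thm}

\begin{rmk}
Some hypothesis on $\eK$ is needed. The free 2-cell has no coreflections other than
identities, while a parallel pair of functors may be joined by many natural
transformations or by none.
\end{rmk}

\subsection{Two consequences}\label{ssec:consequences}

\begin{cor}[lifting from the homotopy 2-category]\label{cor:homotopy-2-cat}
Let $\eK$ and $\eL$ be $\infty$-cosmoi and let $F\colon h\eK\to h\eL$ be a strict
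2-functor. There is an essentially unique $(\infty,2)$-functor $\tilde
F\colon\eK\to\eL$ extending the underlying functor $F_0\colon\eK_0\to\eL_0$, and
$\tilde F$ lifts $F$. If $F$ is an equivalence of $\mathrm{Cat}$-enriched
categories, then $\tilde F$ is an equivalence of $(\infty,2)$-categories.
\end{cor}

\begin{proof}
The composite $jF_0\colon\eK_0\to\eL$ is directed, since $F$ preserves adjunctions,
so it extends uniquely. The two functors $\eK\to h\eL$ induced by $F$ and by
$\tilde F$ agree on $\eK_0$, so they are equivalent by Theorem \ref{thm:universal}.
If $G$ is inverse to $F$, then $\tilde G\tilde Fj\simeq jG_0F_0\simeq j$. Hence
$\tilde G\tilde F\simeq\id$, and likewise $\tilde F\tilde G\simeq\id$.
\end{proof}

Let $\DDelta$ be the 2-category of finite non-empty ordinals, with order-preserving
maps ordered pointwise. It contains the coreflections $(\delta^{k+1},\sigma^k)$,
and also adjunctions $\sigma^k\dashv\delta^k$. The following is Abell\'an's theorem
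\cite{Abellan}, with the hypothesis on the second family removed. It is not used
below.

\begin{prop}[the simplex 2-category]\label{prop:simplex}
For every $(\infty,2)$-category $\eL$, restriction $[\DDelta,\eL]\to[\Delta,\eL]$
is fully faithful. Its essential image consists of the functors that preserve the
coreflections $(\delta^{k+1},\sigma^k)$.
\end{prop}

\begin{proof}
We verify the hypothesis of Lemma \ref{lem:formal}. Let
$\Phi\colon\Delta\op\to\qCat$ be injectively fibrant and preserve these
coreflections. For a simplicial set $S$, regarded as a discrete presheaf, put
$\hat\Phi(S)=\Nat(S,\Phi)$. Let $\rho\colon S\times\Delta^1\to S$ be the projection
and let $e\colon S\to S\times\Delta^1$ be the inclusion at $0$. We claim that every
$\rho^*x$ is $e^*$-initial.

Suppose that $S=\Delta^n$. The prism is built from $\Delta^n\times\{0\}$ by
attaching, for $k=n,\dots,0$, the simplex
\[
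  (0,0),\dots,(k,0),(k,1),\dots,(n,1)
\]
along its face $\delta^{k+1}$. The restriction of $\rho$ to this simplex is
$\sigma^k$, and $(\sigma^k)^*x$ is $(\delta^{k+1})^*$-initial. So the claim follows
from Lemma \ref{lem:initial}\ref{itm:retract} and \ref{itm:compose}. In general,
$S$ is the homotopy colimit of its simplices in presheaves of spaces on $\Delta$,
and the claim follows from Lemma \ref{lem:initial}\ref{itm:limit}.

Let $\eP$ be the 2-category of finite posets, which has both tensors and cotensors
with simplices. On nerves, $\hat\Phi$ is the right Kan extension of $\Phi$ along
the full inclusion $\Delta\subset\eP_0$. The claim says that
$\hat\Phi\colon(\eP\op)_0\to\qCat$ is directed for the cotensors of $\eP\op$. By
Theorem \ref{thm:universal} it extends to $\eP\op$. It therefore preserves all
coreflections, so it is also a directed presheaf on $\eP$. Now Proposition
\ref{prop:yoneda} gives
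\[
  \Nat\bigl(\DDelta(-,[n]),\Phi\bigr)\simeq
  \Nat\bigl(\eP(-,[n]),\hat\Phi\bigr)\simeq\hat\Phi([n])\simeq\Phi([n]).\qedhere
\]
\end{proof}

\section{Comprehension as an equivalence}\label{sec:comprehension}

Fix an $\infty$-cosmos $\eK$. In \S\ref{ssec:directed} we show that cocartesian
fibrations form a directed presheaf, and in \S\ref{ssec:families} that every
natural family takes its values in this presheaf. Neither step involves any higher
coherence. In \S\ref{ssec:main} we combine them with the Yoneda lemma and identify
the result with the construction of \cite{RV}.

\subsection{Cocartesian fibrations are directed}\label{ssec:directed}

\begin{prop}\label{prop:directed}
For cocartesian fibrations $p\colon E\tfib B$ and $q\colon F\tfib B^\two$, pullback
along $i$ defines an equivalence
\[
  \Fun^c_{B^\two}(p_0^*E,F)\longrightarrow\Fun^c_B(E,i^*F).
\]
Hence $\coCart(\eK)_{/-}$ is a directed presheaf of $(\infty,2)$-categories.
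\end{prop}

\begin{proof}
We use Notation \ref{ntn:arrows}. Identify $\Fun_B(E,i^*F)$ with the fibre of
$\Fun(E,q)$ over $\bar p\iota$, so that the functor in question is
$\iota^*\colon g\mapsto g\iota$. Let $\mathsf D\subset\Fun_{B^\two}(T,F)$ be
spanned by those $g$ for which $g\epsilon$ is $q$-cocartesian. We show first that
$\iota^*\colon\mathsf D\to\Fun_B(E,i^*F)$ is an equivalence.

For $g,g'\in\mathsf D$, consider the mapping spaces, taken in the unsliced function
complexes, in the diagram
\[
\begin{tikzcd}
  \Map(g,g')\arrow[r]\arrow[d] & \Map(g\iota\pi,g')\arrow[r,"\iota^*"]\arrow[d] &
    \Map(g\iota,g'\iota)\arrow[d]\\
  \Map(\bar p,\bar p)\arrow[r] & \Map(\bar p\iota\pi,\bar p)\arrow[r,"\iota^*"'] &
    \Map(\bar p\iota,\bar p\iota).
\end{tikzcd}
\]
The left-hand square is given by composition with $\epsilon$, and is a pullback
because $g\epsilon$ is cocartesian. The maps labelled $\iota^*$ are equivalences,
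because $\pi^*\dashv\iota^*$ with identity unit. The horizontal composites are
restriction along $\iota$, because $\epsilon\iota$ is degenerate. Taking fibres
over the identity of $\bar p$ proves full faithfulness.

Given $h\colon E\to F$ over $\bar p\iota$, lift $\bar p\epsilon$ to a
$q$-cocartesian 1-arrow $\chi\colon h\pi\To g$. Then $\chi\iota$ is cocartesian
over an identity, so it is a fibred isomorphism $h\cong g\iota$. By interchange,
$g\epsilon\cdot\chi\iota\pi=\chi\cdot h\pi\epsilon=\chi$ in $h\eK$. So $g\epsilon$
is cocartesian, and essential surjectivity follows.

It remains to show that $g\colon T\to F$ over $B^\two$ is cartesian if and only if
$g\in\mathsf D$ and $g\iota$ preserves cocartesian 1-arrows. A 1-arrow $\gamma$
into $T$ is $\bar p$-cocartesian just when $\pi\gamma$ is $p$-cocartesian. So
$\epsilon$ is cocartesian and $\iota$ preserves cocartesian 1-arrows, which gives
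one implication. For the other, let $\gamma\colon u\To v$ be $\bar p$-cocartesian.
By interchange,
\[
  g\gamma\cdot g\epsilon u=g\epsilon v\cdot g\iota\pi\gamma.
\]
The three 1-arrows other than $g\gamma$ are cocartesian, so $g\gamma$ is
cocartesian by composition and cancellation.

The last assertion now follows from Recall \ref{rec:two-cats}(ii).
\end{proof}

\begin{rmk}
By Theorem \ref{thm:universal}, it follows that $A\mapsto\coCart(\eK)_{/A}$ extends
to an $(\infty,2)$-functor on $\eK\op$ in exactly one way. The existence of an
extension is due to Abell\'an and Martini \cite{AM}.
\end{rmk}

\subsection{Natural families are cocartesian}\label{ssec:families}

\begin{prop}\label{prop:families}
If $\theta\colon\Fun(-,B)\to\qK_{/-}$ is a natural family, then $\theta_B(\id_B)$
is a cocartesian fibration. If $\nu\colon\theta\to\theta'$ is an edge of
$\Nat(\Fun(-,B),\qK_{/-})$, then $\nu_B(\id_B)$ is a cartesian functor.
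\end{prop}

\begin{proof}
We pass to homotopy categories, where $\theta$ becomes a pseudo-natural
transformation. The morphisms of $h\qK_{/A}$ are the functors over $A$, up to
isomorphism over $A$. Let $p\colon E\tfib B$ be $\theta_B(\id_B)$. Transporting
along the naturality isomorphisms $\theta_A(a)\cong a^*E$, we may assume that
$\theta_A(a)=a^*E$ and that $\theta$ is strictly natural.

Choose a functor $t\colon p_0^*E\to p_1^*E$ over $B^\two$ representing the value of
$\theta$ on the generic 1-arrow $p_0\To p_1$. By naturality, the value of $\theta$
on a 1-arrow named by $\alpha\colon A\to B^\two$ is $\alpha^*t$. Composing $t$ with
the projection to $E$, we obtain a functor $\tau\colon T\to E$ over $B$. Since
$\theta_B$ preserves identities,
\[
  \tau\iota\cong\id_E\quad\text{over }B.
\]
Let $T_2$ be the pullback of $E$ along the initial vertex map $B^{\Delta^2}\to B$,
and define $\tau_2,m\colon T_2\to T$ by
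\[
  \tau_2(e,\omega)=(\tau(e,\omega_{01}),\omega_{12}),\qquad
  m(e,\omega)=(e,\omega_{02}).
\]
Since $\theta_{B^{\Delta^2}}$ preserves the composite exhibited by the generic
2-arrow,
\[
  \tau\tau_2\cong\tau m.
\]

The degeneracies $\sigma^0=(0,0,1)$ and $\sigma^1=(0,1,1)$ from $[2]$ to $[1]$
induce functors $s_0,s_1\colon T\to T_2$. The inequality $\sigma^0\leq\sigma^1$
induces a 1-arrow $\lambda\colon s_0\To s_1$, whose component in $E$ is degenerate.
Since $\sigma^0$ and $\sigma^1$ agree at $0$ and at $2$, the 1-arrow $m\lambda$ is
degenerate and $\tau_2\lambda$ lies over $B$. The 1-arrow $\lambda\iota$ is also
degenerate. Now $\tau_2s_1=\iota\tau$, while $\tau_2s_0=p_0^*(\tau\iota)$ is
isomorphic to $\id_T$ over $B^\two$. So we may define a 2-cell in $h(\eK_{/B})$ by
\[
  \eta\colon\id_T\cong\tau_2s_0\overset{\tau_2\lambda}{\Longrightarrow}
  \tau_2s_1=\iota\tau.
\]
Then $\eta\iota$ is invertible because $\lambda\iota$ is degenerate, and $\tau\eta$
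is invertible because $\tau\tau_2\lambda$ is isomorphic to the degenerate 1-arrow
$\tau m\lambda$.

These conditions imply that $\tau\dashv\iota$. Indeed, choose
$\kappa\colon\tau\iota\cong\id$ over $B$, and consider the functions
$\gamma\mapsto\iota\gamma\cdot\eta x$ and $\delta\mapsto\kappa z\cdot\tau\delta$
between 2-cells $\tau x\To z$ and 2-cells $x\To\iota z$ in $h(\eK_{/B})$. Their two
composites are given by composition with the invertible 2-cells
$(\kappa\tau\cdot\tau\eta)x$ and $(\iota\kappa\cdot\eta\iota)z$. So the first
function is a bijection and $\eta$ is a unit. Hence $p$ is a cocartesian fibration.

Finally, let $g\colon E\to E'$ represent $\nu_B(\id_B)$, so that $\nu_A(a)=a^*g$.
Naturality of $\nu_{B^\two}$ at the generic 1-arrow gives $g\tau\cong\tau'\circ
p_0^*g$. Since $p_0^*g$ commutes with the 1-arrows $\epsilon$ and $\epsilon'$, the
1-arrow $g\tau\epsilon$ is isomorphic to a restriction of $\tau'\epsilon'$. By
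Lemma \ref{lem:generic}, it is cocartesian and $g$ is cartesian.
\end{proof}

\subsection{The comprehension equivalence}\label{ssec:main}

To compare our families with the functors of \cite{RV}, we need the following
description of their construction.

\begin{rec}[cocartesian cocones, {\cite[\S\S5.3, 5.4, 6.1]{RV}}]\label{rec:cocones}
Fix a cocartesian fibration $p\colon E\tfib B$. Each simplicial map $f\colon
X\to\Fun(A,B)$ determines a simplicial functor
$\ell^f\colon\mathfrak{C}[X\star\Delta^0]\to\eK_{/A}$, naturally in $X$, which
sends the vertices of $X$ to $\id_A$ and the cone point to $B\times A$. A
\emph{cocartesian cocone} over $\ell^f$ is a simplicial natural transformation with
codomain $\ell^f$ whose component at the cone point is $p\times A$, subject to
conditions that are imposed on each simplex of $X$ separately. Its domain restricts
to a map $X\to\qK_{/A}$, called its \emph{base}.

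Riehl and Verity prove that cocartesian cocones restrict along arbitrary maps over
$\Fun(A,B)$, extend along monomorphisms over $\Fun(A,B)$, and are preserved by
functors of $\infty$-cosmoi. They define $c_{p,A}$ to be the base of any
cocartesian cocone over $\ell^{\id}$.
\end{rec}

\begin{lem}\label{lem:natural}
The functors $c_{p,A}$ are, up to isomorphism, the components of a natural family
$c_p$ with $c_{p,B}(\id_B)\simeq p$.
\end{lem}

\begin{proof}
Let $W(A)$ be the simplicial set whose $n$-simplices consist of a map
$f\colon\Delta^n\to\Fun(A,B)$ and a cocartesian cocone over $\ell^f$. The functor
$\mathfrak{C}[-\star\Delta^0]$ preserves colimits, as a functor to pointed
simplicial categories. So maps $X\to W(A)$ correspond to the same data with $X$ in
place of $\Delta^n$. There is a span
\[
  \Fun(A,B)\longleftarrow W(A)\longrightarrow\qK_{/A}
\]
whose right leg takes the base. The extension property says that the left leg is a
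trivial fibration, and $c_{p,A}$ is by definition a section of it followed by the
right leg.

Pullback along $w\colon A'\to A$ is a functor of $\infty$-cosmoi. With the choices
of Notation \ref{ntn:slices}, it carries $p\times A$ to $p\times A'$ and $\ell^f$
to $\ell^{w^*f}$. So the span is strictly natural in $A$, and inverting its left
leg gives $c_p$. The value at $\id_B$ is the pullback of $p$ along the identity.
\end{proof}

\begin{thm}[comprehension is an equivalence]\label{thm:main}
For every object $B$ of every $\infty$-cosmos $\eK$, evaluation at $\id_B$ defines
an equivalence of $(\infty,2)$-categories
\[
  \eNat\bigl(\Fun(-,B),\eK_{/-}\bigr)\xrightarrow{\ \simeq\ }\coCart(\eK)_{/B}.
\]
Its inverse carries $p$ to a natural family whose components are the comprehension
functors $c_{p,A}$.
\end{thm}

\begin{proof}
Let $\eJ$ be an $(\infty,2)$-category and let
$\Theta\colon\eJ\times\Fun(-,B)\to\eK_{/-}$ be a natural transformation. For
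$x\in\eJ$ and $a\colon A\to B$, we obtain a natural family
$\Theta(x,a\circ-)\colon\Fun(-,A)\to\qK_{/-}$ whose value at $\id_A$ is
$\Theta_A(x,a)$. Similarly, a 1-cell $(\xi,\alpha)$ of $\eJ\times\Fun(A,B)$ gives
an edge between two such families whose value at $\id_A$ is
$\Theta_A(\xi,\alpha)$. By Proposition \ref{prop:families}, each $\Theta_A$
therefore carries objects to cocartesian fibrations and 1-cells to cartesian
functors. Since $\coCart(\eK)_{/A}\subset\eK_{/A}$ is locally full and closed under
equivalences, $\Theta$ factors through $\coCart(\eK)_{/-}$ in an essentially unique
way.

Let $\Phi(A)$ be the underlying quasi-category of $[\eJ,\coCart(\eK)_{/A}]$. We
have just shown that the space of functors from $\eJ$ to
$\eNat(\Fun(-,B),\eK_{/-})$ is the core of $\Nat(\Fun(-,B),\Phi)$. The presheaf
$\Phi$ is directed by Proposition \ref{prop:directed}, because both $[\eJ,-]$ and
the passage to underlying quasi-categories preserve adjunctions. By Proposition
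\ref{prop:yoneda}, evaluation identifies this space with the core of $\Phi(B)$,
which is the space of functors $\eJ\to\coCart(\eK)_{/B}$. Since $\eJ$ was
arbitrary, evaluation is an equivalence. The last assertion follows from Lemma
\ref{lem:natural}.
\end{proof}

Taking homotopy fibres of evaluation, we find:

\begin{cor}[necessity and uniqueness]\label{cor:unique}
Let $p\colon E\tfib B$ be any isofibration. The space of natural families
$\theta\colon\Fun(-,B)\to\qK_{/-}$ equipped with an equivalence
$\theta_B(\id_B)\simeq p$ is contractible if $p$ is a cocartesian fibration, and is
empty otherwise. \qed
\end{cor}

\section{Classifying fibrations}\label{sec:classifying}

We now ask whether the presheaf of cocartesian fibrations can be represented by the
comprehension functors of a single fibration. For quasi-categories it can, as we
explain in \S\ref{ssec:qcat}. In \S\ref{ssec:counter} we show that in general it
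cannot.

\subsection{Quasi-categories}\label{ssec:qcat}

\begin{defn}
A cocartesian fibration $u\colon U_*\tfib U$ is \emph{directed univalent} if
$c_{u,A}$ is fully faithful for every $A$. It \emph{classifies} the cocartesian
fibrations that lie in the essential images of these functors.
\end{defn}

Work in the $\infty$-cosmos of large quasi-categories, and let $\qQ$ be the
quasi-category of small ones. Lurie's unstraightening functor identifies
$\Fun(A,\qQ)$ with the cocartesian fibrations over $A$ that have essentially small
fibres \cite[3.2.0.1]{HTT}, and it is natural in $A$ \cite[Appendix A]{GHN}. Let
$u$ be the unstraightening of $\id_\qQ$. Corollary \ref{cor:unique} turns the
analogy between comprehension and unstraightening into an identification.

\begin{cor}\label{cor:lurie}
The comprehension functors $c_{u,A}$ are naturally isomorphic to Lurie's
unstraightening functors. In particular, $u$ is directed univalent and classifies
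exactly the cocartesian fibrations with essentially small fibres. \qed
\end{cor}

\subsection{Higher and fibred categories}\label{ssec:counter}

\begin{lem}\label{lem:glue}
Consider a commutative square
\[
\begin{tikzcd}
  A_1\arrow[r]\arrow[d] & A_{12}\arrow[d]\\
  A_{01}\arrow[r] & A
\end{tikzcd}
\]
in an $\infty$-cosmos that every $\Fun(-,U)$ carries to a homotopy pullback. Let
$E$ and $E'$ be cocartesian fibrations over $A$ that are subterminal in $\qK_{/A}$
and become equivalent over $A_{01}$ and over $A_{12}$. If a directed univalent
fibration classifies both, then there is a functor $E'\to E$ over $A$.
\end{lem}

\begin{proof}
Mapping spaces in $\Fun(A,U)$ are pullbacks of mapping spaces in $\Fun(A_{01},U)$
and $\Fun(A_{12},U)$ over those in $\Fun(A_1,U)$. Comprehension is natural and
fully faithful. So the space of cartesian functors $E'\to E$ is the pullback of the
corresponding spaces for the restrictions to $A_{01}$, $A_{12}$ and $A_1$. These
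three spaces are contractible, since the restrictions are equivalent subterminal
objects.
\end{proof}

In the next statement, an object is \emph{finite} if it is equivalent to the nerve
of a strict category or 2-category with finitely many cells.

\begin{thm}[no classifying fibration]\label{thm:no-classifier}
Let $\eK$ be the $\infty$-cosmos of $\theta_n$-spaces for some $n\geq2$, or the
slice $\qCat_{/\qS}$ over a quasi-category that is not a Kan complex. Then no
directed univalent fibration in $\eK$ classifies every cocartesian fibration
between finite objects.
\end{thm}

\begin{proof}
In each case we exhibit subobjects $E,E'\subset A$ that satisfy the hypotheses of
Lemma \ref{lem:glue}, although $E'$ does not factor through $E$. We replace maps by
equivalent isofibrations where necessary. To see that such a subobject $D\subset A$
is a cocartesian fibration, it suffices by Recall \ref{rec:cocart} to show that
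$D^\two\to D\times_AA^\two$ is an equivalence.

\emph{The case of $\theta_n$-spaces.} The cotensor with $\Delta^1$ is the
exponential by $[1]$. The nerve is fully faithful and preserves products, and it
carries strict $n$-categories without non-identity invertible cells to
$\theta_n$-spaces \cite{Rezk,BSP}. Let $A$ be the 2-category with two objects $x$
and $z$ whose only non-identity cells are those of the hom-category $A(x,z)=[2]$.
Let $A_{01}$, $A_{12}$ and $A_1$ be the sub-2-categories with hom-categories
$\{0<1\}$, $\{1<2\}$ and $\{1\}$. The resulting square satisfies the hypothesis of
Lemma \ref{lem:glue}, by the Segal condition and cartesian closure.

Let $D\subset A$ be any sub-2-category that contains all of the 1-cells. To show
that $D^\two\cong D\times_AA^\two$, we must show that a strict functor
$H\colon\theta\times[1]\to A$, with $\theta\in\Theta_n$, lands in $D$ whenever its
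restriction to $\theta\times\{0\}$ does. Only 2-cells need to be considered. For a
2-cell $\gamma$ of $\theta$, the cell $H(\gamma,0<1)$ is a whiskering both of
$H(\gamma,0)$ and of $H(\gamma,1)$. In $A$, a non-identity 2-cell can be whiskered
only by identity 1-cells. So $H(\gamma,0<1)$ is either an identity or equal to
$H(\gamma,0)$, and $H(\gamma,1)$ is either an identity or equal to
$H(\gamma,0<1)$. Both therefore lie in $D$.

Now let $E$ have all of the 1-cells and no non-identity 2-cells, and let $E'$ have
in addition the single 2-cell $0<2$. These agree over $A_{01}$ and over $A_{12}$,
and $E'\not\subset E$.

\emph{The case of $\qCat_{/\qS}$.} Choose a non-invertible edge $s$ of $\qS$. Let
$A=[2]$, mapped to $\qS$ by the degenerate simplex with edge $s$ on $0<1$ and an
identity on $1<2$. Let $A_{01}$, $A_{12}$ and $A_1$ be the evident faces. The
square satisfies the hypothesis of Lemma \ref{lem:glue}, because the inclusion of
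the inner horn in $\Delta^2$ is inner anodyne.

Up to equivalence, the cotensor with $\Delta^1$ in the slice is the full
subcategory of the arrow category on the arrows that are inverted in $\qS$. For $A$
these are the identities and $1<2$. Let $D\subset A$ be a subcategory containing
all three objects and the arrow $1<2$. Then $D^\two$ and $D\times_AA^\two$, formed
in the slice, are posets with the same four objects. Suppose that there is an arrow
from $(a\leq b)$ to $(a'\leq b')$ in the second of them, so that $a\leq a'$ lies in
$D$. We must show that $b\leq b'$ lies in $D$. This is clear if $b\geq1$. If $b=0$,
then $a=0$, and $b\leq b'$ is the composite of the arrows $a\leq a'$ and $a'\leq
b'$ of $D$.

Now let $E$ have the single non-identity arrow $1<2$, and let $E'$ have the arrows
$1<2$ and $0<2$. Once again these agree over $A_{01}$ and over $A_{12}$, and
$E'\not\subset E$.
\end{proof}

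The proof makes no assumption on the size of $u$, so passing to a larger universe
does not help. In these $\infty$-cosmoi the presheaf $\eK_{/-}$ in Theorem
\ref{thm:main} cannot be replaced by a classifying object.

\end{document}
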